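\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{n-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\title[Inverse obstacle scattering]{Increasing stability for the inverse obstacle problem of the Helmholtz equation without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the recovery of a sound-soft obstacle in $\R^n$, $n\ge2$, from its far-field pattern on a band of wavenumbers.
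We prove an increasing stability estimate for every smooth obstacle whose trapped rays do not graze the boundary.
This covers all nontrapping obstacles, convex or not, and unions of strictly convex bodies without eclipse.
The data term is Lipschitz in a Sobolev norm of the boundary displacement, and the logarithmic remainder decays as a power of the largest wavenumber.
The proof averages geometric optics solutions over a frequency window.
For nearly grazing waves, the multiple reflections that survive the average involve only lower frequencies of the displacement, and they are removed by comparing proportional windows.
Analytic continuation in the upper half-plane completes the estimate.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Finding the shape of an impenetrable body from the waves it scatters is a basic task in sonar, radar and ultrasonic testing \cite{CK}.
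At a single frequency the task is severely ill posed.
Reconstructions improve markedly when a wide band is measured \cite{BLLT}, and it is natural to ask for which bodies this improvement can be proved.

By an obstacle we mean a nonempty bounded open set $D\subset\R^n$, $n\ge2$, of class $C^2$, whose exterior $\Omega=\R^n\setminus\overline D$ is connected.
It may have several components.
Let $\Gamma=\partial D$, and let $\nu$ be the unit normal pointing into $\Omega$.
For $k>0$ and $d\in\Sph$, the total field $u_d=e_d+u^s$, with $e_d=e^{ikx\cdot d}$, solves
\begin{equation}\label{eq:model}
\Delta u_d+k^2u_d=0\quad\text{in }\Omega,\qquad u_d=0\quad\text{on }\Gamma.
\end{equation}
The scattered field satisfies the Sommerfeld condition, and hence
\[
u^s(r\theta)=r^{-(n-1)/2}e^{ikr}\bigl(u_D^\infty(\theta,d,k)+O(r^{-1})\bigr),\qquad r\to\infty.
\]
The inverse problem is to recover $D$ from $u_D^\infty$ for $k$ in a band $[K_0,K]$.

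The high-frequency behavior of the direct problem is governed by the generalized rays of Melrose and Sj\"ostrand \cite{MS}.
An obstacle is nontrapping if none of these rays is bounded.
Several convex bodies give the standard example of trapping \cite{Ikawa}.
When the trapped rays are stable, resonances can approach the real axis exponentially fast; see \cite{DZ}.

For the inverse problem, uniqueness goes back to Schiffer \cite[Chapter 5]{CK}.
Stability estimates of logarithmic type were obtained by Isakov \cite{Isakov}, and Di Cristo and Rondi showed that the problem at a fixed frequency is exponentially unstable \cite{DR}.
Majda recovered convex obstacles from high-frequency asymptotics \cite{Majda}, and related recent results appear in \cite{LLS}.
Sini and Th\`anh proved an asymptotic H\"older estimate for the illuminated part of a convex obstacle \cite{ST}.
Rondi and Sini studied the passage from the far field to the near field at high frequency \cite{RS}.
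For multiply reflected rays, travel times are known to determine unions of strictly convex bodies \cite{NoS} and nondegenerate nontrapping obstacles \cite{Stoyanov}, but these are uniqueness theorems.
We know of no H\"older or increasing stability estimate for general nonconvex obstacles, even star-shaped ones.
The present paper proves such an estimate.

Our geometric hypothesis is the following; rays are described in Section~\ref{sec:rays}.
\begin{equation}\tag{G}\label{eq:G}
\text{No ray that is bounded for all }t\in\R\text{ is ever tangent to }\Gamma.
\end{equation}
It holds for every nontrapping obstacle, and in particular for star-shaped ones.
It also holds for Ikawa's unions of convex bodies; see Remark~\ref{rem:ikawa}.
It places no restriction on the stability type of the trapped rays.

Write $B_R=\{|x|<R\}$.
The a priori class $\mathcal D_{R,F}^m$ consists of the obstacles $D'=\{\omega<0\}$ with
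\begin{equation}\label{eq:class}
\norm\omega_{C^m(\R^n)}\le F,\qquad |\omega|+|\nabla\omega|\ge F^{-1},\qquad \omega\ge F^{-1}\ \text{outside }B_R.
\end{equation}
Put $Y=L^2(\Sph\times\Sph)$ and fix $q\ge0$.
The data discrepancy is
\begin{equation}\label{eq:data}
\eps=\left(\int_{K_0}^K k^{-2q}\norm{u_{D'}^\infty(k)-u_D^\infty(k)}_Y^2\dd k\right)^{1/2}.
\end{equation}
Our main result bounds the Hausdorff distance $d_H$ between the boundaries.

\begin{theorem}\label{thm:main}
Let $D$ be a $C^\infty$ obstacle satisfying \eqref{eq:G}, with $\overline D\subset B_R$.
There is an integer $s>0$, depending only on $D,R,q$, with the following property.
For every integer $m\ge s+2n+5$ and all $F,K_0>0$, there are $C,\eps_*>0$ such that, if $D'\in\mathcal D_{R,F}^m$, $K\ge K_0+1$, $0<\eps<e^{-1}$ and $E=|\log\eps|$, then
\begin{equation}\label{eq:main}
d_H(\partial D,\partial D')\le C\left(\eps^{\frac{m-n}{m+s}}+\bigl(K+E^{1/4}\bigr)^{-(m-n)}\right).
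\end{equation}
If $\eps\le\eps_*$, then $\partial D'=\{x+f(x)\nu(x):x\in\Gamma\}$ for a function $f$ satisfying
\begin{equation}\label{eq:main-lip}
\norm f_{H^{-s}(\Gamma)}\le C\left(\eps+\bigl(K+E^{1/4}\bigr)^{-(m+s)}\right).
\end{equation}
The constants do not depend on $D'$, $K$ or $\eps$.
\end{theorem}

For $K\ge\eps^{-1/(m+s)}$, \eqref{eq:main} is a H\"older estimate whose exponent tends to one as $m\to\infty$.
Nothing is assumed about the rays or the topology of $D'$.

The form of the estimate and the use of analytic continuation come from the work of Qiu, Xu and Zhao on potential scattering for the fractional Helmholtz equation \cite{QXZ}.
There the geometric optics phases may grow with the frequency and wind around the circle.
They average the data over a window of fixed relative width, cancel an unwanted term by combining proportional frequencies, and enlarge the band by analytic continuation.
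Our argument has analogues of the first two steps and adapts the third.

For an obstacle, the winding phases come from the travel times of multiply reflected rays.
Averaging removes all pairs of rays whose travel times do not match.
The remaining pairs are analogous to the artifacts of seismic imaging \cite{NS}, and we do not exclude them.
We show instead that, for nearly grazing backscattering, they test $f$ at a frequency that is lower by a fixed factor $\kappa<1$.
Otherwise two rays would close up to form a trapped grazing ray.
The windows around $k,\kappa k,\kappa^2k,\dots$ therefore give a triangular system.
Since a trapping obstacle need not have a resonance-free strip, we replace the strip used in \cite{QXZ} by an integer combination of complex frequencies.
We also use the domain derivative of Kirsch \cite{Kirsch}, and we absorb the linearization error by interpolation, as Stefanov and Uhlmann do in \cite{SU}.

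Section~\ref{sec:direct} treats the direct problem and the geometry of rays.
The probing waves are constructed in Section~\ref{sec:go}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:stability}.
Section~\ref{sec:conclusion} lists some remaining questions.
Two technical arguments are deferred to the appendices.

We write $\Omega_R=\Omega\cap B_R$, $I=[K_0,K_0+1]$, $\Box=\partial_t^2-\Delta$, $\langle t\rangle=(1+t^2)^{1/2}$ and $t_\pm=\max(\pm t,0)$.
The norm of $H^r(\Gamma)$ is $\norm\cdot_r$, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing on $Y$.
Constants are independent of $D'$, $K$, $\eps$ and the small parameter $h$.

\section{Direct scattering problem}\label{sec:direct}

\subsection{Perturbation of the boundary}

Let $\cR_D(z)=(-\Delta_D-z^2)^{-1}$ be the exterior Dirichlet resolvent, for $\Im z>0$.
Between compactly supported cutoffs it continues holomorphically across $(0,\infty)$; see \cite[Chapter 4]{DZ}.
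Fix $\chi\in C_c^\infty(B_{R+1})$ equal to one near $\overline{B_R}$.
Then
\begin{equation}\label{eq:total}
u_d=(1-\chi)e_d-\cR_D(k)[\Delta,\chi]e_d.
\end{equation}

The first lemma reduces the problem to small normal graphs.
It and Lemma~\ref{lem:perturb} are proved in Appendix~\ref{app:direct}.

\begin{lemma}\label{lem:close}
Let $m\ge4$.
For each $\delta>0$ there is $\eps_*>0$ such that, if $D'\in\mathcal D^m_{R,F}$ and $\eps\le\eps_*$, then $\partial D'=\{x+f(x)\nu(x)\}$ with
\[
\norm f_{C^2}\le\delta,\qquad \norm f_{C^m}\le C.
\]
Here $C$ is independent of $\delta$.
\end{lemma}

From now on $D'$ is such a graph and $\delta$ is small.
Extend $f\nu$ along the normals, with a fixed cutoff, to a vector field $X$ supported in $B_R$.
The diffeomorphism $\Psi=\mathrm{id}+X$ maps $D$ onto $D'$.
Put
\[
J=\det\Psi',\qquad \Sigma=J(\Psi')^{-1}(\Psi')^{-T}.
\]
The pullback $\widetilde u_d$ of the total field of $D'$ solves $\diver(\Sigma\nabla\widetilde u_d)+k^2J\widetilde u_d=0$ in $\Omega$ and vanishes on $\Gamma$.
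Define
\begin{align*}
\mathcal B_k(u,v)&=\int_\Omega\bigl((\Sigma-\mathrm{Id})\nabla u\cdot\nabla v-k^2(J-1)uv\bigr)\dd x,\\
G(k,d,d')&=\mathcal B_k(\widetilde u_d,u_{d'}),\\
\mathcal Lf(k,d,d')&=\int_\Gamma f\,\partial_\nu u_d\,\partial_\nu u_{d'}\dd S.
\end{align*}

\begin{lemma}\label{lem:perturb}
\textup{(a)} For a dimensional constant $c_n\ne0$,
\begin{equation}\label{eq:Gformula}
\begin{split}
G(k,d,d')&=c_nk^{(3-n)/2}(u_{D'}^\infty-u_D^\infty)(-d',d,k)\\
&=-\int(\cR_{D'}(k)-\cR_D(k))\bigl([\Delta,\chi]e_d\bigr)\,[\Delta,\chi]e_{d'}\dd x.
\end{split}
\end{equation}

\textup{(b)} We have $\mathcal B_k(u_d,u_{d'})=\mathcal Lf+\mathcal B_k^{(2)}(u_d,u_{d'})$.
The form $\mathcal B_k^{(2)}$ is obtained from $\mathcal B_k$ by replacing $\Sigma-\mathrm{Id}$ and $J-1$ with coefficients that are independent of $k$, supported in $B_R$, and bounded by $C\norm f_{C^2}^2$.

\textup{(c)} The $Y$-valued function $G$ is holomorphic and uniformly bounded in a fixed complex neighborhood of $I$, and
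\begin{equation}\label{eq:low-lin}
\norm{\mathcal Lf}_{L^2(I;Y)}\le C\bigl(\eps+\norm f_{C^2}^2\bigr).
\end{equation}
\end{lemma}

\subsection{Nearly grazing rays}\label{sec:rays}

A ray $\gamma:\R\to\overline\Omega$ is the projection of a generalized bicharacteristic of $\Box$, parametrized by time.
It has unit speed, is straight in $\Omega$, reflects specularly at transversal points, and may glide along $\Gamma$.
If $\gamma(t)\in\Gamma$, let $\xi_\gamma(t)$ be the tangential part of its velocity.
We say that $\gamma$ passes through $(\gamma(t),\xi_\gamma(t))$ at time $t$.
It is tangent to $\Gamma$ there exactly when $|\xi_\gamma(t)|=1$.
Rays may branch at points of infinite-order contact, and we always consider all branches.

We use three standard facts from \cite{MS} and \cite[Section 24.3]{Hormander}.
\begin{itemize}
\item[(R1)] The time reversal of a ray is a ray. Two rays passing through the same $(x,\xi)$ can be joined there to form a ray.
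\item[(R2)] A sequence of rays with bounded initial points has a subsequence converging locally uniformly to a ray. The tangential velocities near $\Gamma$ converge as well.
\item[(R3)] If $\gamma$ passes through $(x,\xi)$ at time zero, its tangential position in boundary normal coordinates is $x+t\xi+O(t^2)$, uniformly in $\gamma$.
\end{itemize}
Also, a ray that meets $\Gamma$ at time zero and lies outside $\overline{B_{R+2}}$ at some negative time lies outside it at all earlier times.

\begin{lemma}\label{lem:geometry}
Assume \eqref{eq:G}.
There are $T>1$ and $1/2<\kappa_0<\varrho<1$ such that the following hold for all $(x,\xi)\in T\Gamma$ with $|\xi|=\varrho$.
\begin{itemize}
\item[(i)] For at least one choice of sign, every ray passing through $(x,\pm\xi)$ at time zero lies outside $\overline{B_{R+2}}$ for $t\le1-T$.
\item[(ii)] Let $\gamma_1,\gamma_2$ pass through $(x,\xi)$ at time zero. If $0<|t|\le T+1$ and $\gamma_1(t)=\gamma_2(-t)\in\Gamma$, then
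\[
|\xi_{\gamma_1}(t)+\xi_{\gamma_2}(-t)|\le2\kappa_0.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We first find $T$ and $\varrho_0<1$ such that (i) holds whenever $\varrho_0\le|\xi|\le1$.
If there were none, (i) would fail for both signs along sequences $T_l\to\infty$ and $|\xi_l|\to1$.
Reversing one of the two offending rays and joining it to the other gives a ray through $(x_l,\xi_l)$ that stays in $\overline{B_{R+2}}$ for $|t|\le T_l-1$.
By (R2), a limit of these rays is bounded and tangent to $\Gamma$.
This contradicts \eqref{eq:G}.

With $T$ fixed, we next find $\kappa_0,\varrho_1\in(1/2,1)$ such that (ii) holds whenever $\varrho_1\le|\xi|\le1$.
By (R3), the tangential positions of $\gamma_1(t)$ and $\gamma_2(-t)$ differ by $2t\xi+O(t^2)$.
For $|\xi|\ge1/2$, a meeting with $t\neq0$ therefore requires $|t|\ge t_0$, where $t_0>0$ is fixed.

If the constants did not exist, (R2) would give rays $\gamma_1,\gamma_2$ through one point $(x,\xi)$ with $|\xi|=1$, and a time $t\ne0$, such that
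\[
\gamma_1(t)=\gamma_2(-t)\in\Gamma,\qquad |\xi_{\gamma_1}(t)+\xi_{\gamma_2}(-t)|=2.
\]
The two tangential velocities are then equal.
By symmetry we may take $t>0$.
The ray that follows $\gamma_2$ on $[-t,0]$ and $\gamma_1$ on $[0,t]$ closes up, and it extends periodically by (R1).
It is bounded and tangent to $\Gamma$, again contradicting \eqref{eq:G}.

Finally, choose $\varrho<1$ larger than $\varrho_0$, $\varrho_1$ and $\kappa_0$.
\end{proof}

\begin{remark}\label{rem:ikawa}
Let $D$ be a finite union of smooth bodies of positive curvature with disjoint closures.
Assume that the convex hull of any two closures misses all the others.
A ray tangent to one body continues in a straight line.
If it is bounded, this line meets a second body on one side and a third on the other, which the assumption forbids.
Thus \eqref{eq:G} holds.
\end{remark}

\section{Geometric optics approximation}\label{sec:go}

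We now construct superpositions of total fields whose normal derivatives are prescribed near one reflection.
For the semiclassical calculus we refer to \cite{Zworski}.

All families of functions below depend on $0<h\le1$, and each derivative is locally bounded by a power of $1/h$.
A family is \emph{negligible} if it is $O(h^M)$ in $C^l$ on compact sets, for all $l$ and $M$.
Let $Z$ be a subset of the cotangent bundle that is compact over compact sets.
A family $w$ is \emph{concentrated on} $Z$ if $(1-\operatorname{Op}_h(a))\rho w$ is negligible whenever $\rho,a\in C_c^\infty$ and $a=1$ near the part of $Z$ over $\supp\rho$.
Under multiplication of two such families, the covectors over each base point add.
Under integration in $t$ with a compact cutoff, only covectors with zero time component remain.
Both rules follow by taking Fourier transforms in local coordinates.

\subsection{Waves with a prescribed normal derivative}

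Write covectors on $\R\times\Gamma$ as $-\tau\dd t+\xi\cdot\mathrm dy$, and identify $T\Gamma$ with $T^*\Gamma$.
Let $Z$ be a compact subset of $\{t=0,\ |\xi|<\tau\}$, and let $Z_\tau$ be its projection to the $\tau$ axis.
The \emph{rays of} $Z$ are those passing at time zero through $(y,\xi/\tau)$ for some $(0,y,\tau,\xi)\in Z$.
Set
\[
\mathcal F(Z)=\{(t,\gamma(t),\tau,\tau\xi_\gamma(t)):\gamma\text{ is a ray of }Z,\ \gamma(t)\in\Gamma,\ \tau\in Z_\tau\}.
\]
This set is closed by (R2).

\begin{lemma}\label{lem:probe}
Each point $(0,x_0,\tau_0,\xi_0)$ with $|\xi_0|<\tau_0$ has a neighborhood $\mathcal V$ and a time $t_1\in(0,1/4)$ with the following property.
Let $w$ be bounded in $L^2(\R\times\Gamma)$, supported in a fixed compact set, and concentrated on a compact set $Z\subset\mathcal V\cap\{t=0\}$.
Then there is a smooth solution of
\[
\Box v=0\quad\text{in }\R\times\Omega,\qquad v=0\quad\text{on }\R\times\Gamma,
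\]
with energy at most $C$ and support in $\{|x|\le C+|t|\}$, such that:
\begin{itemize}
\item[(a)] $\partial_\nu v-w$ is negligible for $|t|\le3t_1$;
\item[(b)] $\norm{\partial_\nu v}_{L^2((-T-1,T+1)\times\Gamma)}\le C$;
\item[(c)] $\partial_\nu v$ is concentrated on $\mathcal F(Z)$.
In $\R\times\Omega$, $v$ is concentrated on the bicharacteristics of the rays of $Z$ with $\tau\in Z_\tau$.
It is negligible, up to the boundary, away from these rays.
\end{itemize}
\end{lemma}

\begin{proof}
For a compactly supported distribution $g$ on $\R\times\Gamma$, let $v^\pm[g]$ solve the wave equation with boundary value $g$ and vanish for $\pm t\ll0$.
Put $\mathcal N^\pm g=\partial_\nu v^\pm[g]$.
We use three classical results.

First, on bounded time intervals, the energy norm of $v^\pm[g]$ and the $L^2$ norm of $\mathcal N^\pm g$ are at most $C\norm g_{H^1}$ \cite{LLT}.

Second, suppose that $\operatorname{WF}(g)\subset\{|\xi|<\tau\}$.
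Then the boundary wave front set of $v^\pm[g]$, which contains $\operatorname{WF}(\mathcal N^\pm g)$, lies on the generalized bicharacteristics through $\operatorname{WF}(g)$.
This is the Melrose--Sj\"ostrand theorem \cite{MS}; see \cite[Theorem 24.5.3]{Hormander}.

Third, suppose that $\operatorname{WF}(g)$ lies in a small conic neighborhood of the given point.
Geometric optics at a transversal reflection then gives $\mathcal N^\pm g=P_\pm g$ modulo smooth functions for $|t|<4t_1$, where $4t_1$ is less than the time to any other reflection.
The $P_\pm$ are pseudodifferential operators with principal symbols $\pm i\sqrt{\tau^2-|\xi|^2}$; see \cite[Chapter IX]{Taylor}.

Thus $P_+-P_-$ is elliptic near the given point.
Let $P^\sharp$ be a compactly supported microlocal parametrix of order $-1$, and set
\[
g=P^\sharp w,\qquad v=v^+[g]-v^-[g].
\]
Since $\norm g_{H^1}\le C$, the first result gives (b) and the energy bound.
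The support bound is finite speed of propagation.

To obtain (a) and (c), let $A$ be a compactly supported operator of order zero that is microlocally the identity near the cone over $Z$.
Its microsupport may be taken arbitrarily close to that cone, and $g-Ag$ is negligible.
Consider the restriction of $\mathcal N^\pm-P_\pm$ to $|t|<4t_1$, or any conic microlocalization of $v^\pm$ or $\mathcal N^\pm$ away from the rays of $Z$.
By the last two results and (R2), its composition with a suitable $A$ maps distributions to smooth functions.
By the closed graph theorem, this composition is locally bounded from $H^{-M}$ to $C^l$ for all $M,l$.
Since $Z$ avoids the zero section, $\norm g_{H^{-M}}=O(h^M)$, so the output is negligible.

This proves (a), and it proves (c) up to the scale of the covectors.
The scale is fixed by $\tau\in Z_\tau$, because the maps $g\mapsto v^\pm[g]$ extend to Schwartz data and commute with functions of $h\partial_t$.
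\end{proof}

\subsection{Approximation by total fields}

The next lemma uses only energy estimates, so it is not affected by trapping.

\begin{lemma}\label{lem:total}
In Lemma~\ref{lem:probe}, assume that $Z_\tau\subset(1/3,1)$ and that the rays of $Z$ lie outside $\overline{B_{R+2}}$ for $t\le1-T$.
There is $b\in C_c^\infty\bigl((\frac1{4h},\frac2h)\times\Sph\bigr)$, with $|\partial_k^jb|\le C_jh^{1-n}$ for all $j$, such that
\begin{equation}\label{eq:U}
U(t,x)=\int_0^\infty\!\!\int_{\Sph}e^{-ikt}u_d(x,k)\,b(k,d)\dd d\dd k
\end{equation}
has the following properties on $\overline{\Omega_R}$.
\begin{itemize}
\item[(a)] $U-v$ is negligible for $|t|\le T$.
\item[(b)] For $t\le-T$, every derivative of $U$ is $O(h^M\langle t\rangle^{-M})$ for all $M$.
\item[(c)] $\norm{\partial_{t,x}^\alpha U(t)}_{L^2(\Omega_R)}\le C_\alpha h^{-|\alpha|-1}\langle t_-\rangle^{-3}$ for all $t$ and $\alpha$.
\end{itemize}
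\end{lemma}

\begin{proof}
Choose $\psi_0\in C_c^\infty((1/4,2))$ equal to one on $[1/3,1]$.
The function $v_0=(1-\chi)v(-T)$ is bounded in $L^2$ and has fixed compact support.
Define the free wave
\[
V(t)=e^{-i(t+T)|\nabla|}\psi_0(h|\nabla|)v_0,\qquad |\nabla|=(-\Delta)^{1/2}.
\]
It is given by \eqref{eq:U} with $e_d$ in place of $u_d$ and
\[
b(k,d)=(2\pi)^{-n}k^{n-1}e^{-ikT}\psi_0(hk)\widehat{v_0}(kd).
\]
All derivatives of $\widehat{v_0}$ are bounded, which gives the estimates for $b$.

For $t$ near $-T$, $v$ is negligible in $\overline\Omega\cap B_{R+2}$.
Hence $(1-\chi)v$ solves the free wave equation there up to a negligible error, and it is concentrated where $\tau=|\xi|\in(1/3,1)$.
On this set the first factor of $\Box=(\partial_t-i|\nabla|)(\partial_t+i|\nabla|)$ is elliptic.
It follows that the Cauchy data of $V$ and $v$ at $t=-T$ differ by $O(h^M)$ in every Sobolev norm.

The kernel of $e^{-it|\nabla|}\psi_0(h|\nabla|)$ and its derivatives are $O(h^M|t|^{-M})$ for $|x-y|\le|t|/2$ and $|t|\ge1$, by integration by parts in the radial frequency.
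So all derivatives of $V$ are $O(h^M\langle t\rangle^{-M})$ on $B_{R+1}$ when $|t|$ is large.
The same holds for all $t\le-T$, because in bounded time $V$ is carried backward along straight rays that stay outside $\overline{B_{R+2}}$.

By \eqref{eq:total} and the limiting absorption principle,
\begin{equation}\label{eq:duhamel}
U(t)=(1-\chi)V(t)-\int_{-\infty}^t\frac{\sin\bigl((t-t')\sqrt{-\Delta_D}\bigr)}{\sqrt{-\Delta_D}}[\Delta,\chi]V(t')\dd t'.
\end{equation}
The source satisfies $\norm{\partial_{t,x}^\alpha[\Delta,\chi]V(t)}_{L^2}\le C_\alpha h^{-|\alpha|-1}\langle t\rangle^{-4}$.
The energy inequality for time derivatives, the Poincar\'e inequality and local elliptic regularity give (c).
The same argument with the bounds for $t\le-T$ gives (b), and it shows that all time derivatives of $U-v$ have energy $O(h^M)$ at $t=-T$.
Conservation of energy and elliptic regularity now give (a).
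\end{proof}

\subsection{Frequency averages of the data}

Let $U_1,U_2$ be two waves from Lemma~\ref{lem:total}, with amplitudes $b_1,b_2$.
Put
\begin{equation}\label{eq:phi}
\varphi(y)=\int_\R\partial_\nu U_1(t,y)\,\partial_\nu U_2(-t,y)\dd t,\qquad
\Phi(k,d,d')=2\pi b_1(k,d)b_2(k,d').
\end{equation}
The integral converges because one factor decays at each end of the time axis.
Moreover,
\begin{equation}\label{eq:test}
\supp\Phi\subset\Bigl(\frac1{4h},\frac2h\Bigr),\qquad \norm{\partial_k^j\Phi(k)}_Y\le C_j'h^{2-2n}\quad(j\ge0).
\end{equation}

\begin{lemma}\label{lem:average}
We have
\[
\left|\int_\Gamma f\varphi\dd S-\int\langle G(k),\Phi(k)\rangle\dd k\right|\le Ch^{-5}\norm f_{C^2}^2.
\]
\end{lemma}

\begin{proof}
Define $\widetilde U_1$ by \eqref{eq:U} with $\widetilde u_d$ and $b_1$.
By Plancherel's theorem, $\int\langle G,\Phi\rangle\dd k$ equals
\[
\int_\R\!\int_{\Omega_R}\Bigl((\Sigma-\mathrm{Id})\nabla\widetilde U_1(t)\cdot\nabla U_2(-t)+(J-1)(\partial_t\widetilde U_1)(t)(\partial_tU_2)(-t)\Bigr)\dd x\dd t.
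\]
The difference $W=\widetilde U_1-U_1$ vanishes on $\Gamma$ and solves
\[
J\partial_t^2W-\diver(\Sigma\nabla W)=\diver\bigl((\Sigma-\mathrm{Id})\nabla U_1\bigr)-(J-1)\partial_t^2U_1.
\]
By \eqref{eq:duhamel} for the two obstacles, its energy tends to zero as $t\to-\infty$.
The energy inequality and Lemma~\ref{lem:total}(c) give
\[
\norm{\nabla_{t,x}W(t)}_{L^2}\le Ch^{-3}\norm f_{C^2}\langle t_-\rangle^{-2}\langle t_+\rangle.
\]
Since $\norm{(\nabla_{t,x}U_2)(-t)}_{L^2(\Omega_R)}\le Ch^{-2}\langle t_+\rangle^{-3}$, replacing $\widetilde U_1$ by $U_1$ changes the integral by at most $Ch^{-5}\norm f_{C^2}^2$.
By Lemma~\ref{lem:perturb}(b) and Plancherel's theorem, the new integral is $\int f\varphi\dd S$ plus the contribution of $\mathcal B_k^{(2)}$.
Lemma~\ref{lem:total}(c) bounds the latter by $Ch^{-4}\norm f_{C^2}^2$.
\end{proof}

\section{Increasing stability for the inverse obstacle problem}\label{sec:stability}

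\subsection{The real-frequency estimate}

With $\kappa_0$ and $\varrho$ from Lemma~\ref{lem:geometry}, fix $\kappa\in(9/10,1)$ such that $\kappa^2>\kappa_0/\varrho$.
Choose $\psi\in C_c^\infty((-1,1))$ equal to one on $[-\kappa,\kappa]$, and set
\[
S_h=\psi\bigl(h\sqrt{-\Delta_\Gamma}\bigr),\qquad \mu(h)=\norm{S_hf}_{L^\infty(\Gamma)}.
\]
We use the standard fact that $S_h$ is a semiclassical pseudodifferential operator \cite[Chapter 14]{Zworski}.
The operator $S_{h/\kappa}$ is microlocally the identity on $\{|\eta|<\kappa^2\}$, and $S_h-S_{h/\kappa}$ is microsupported in $\{\kappa^2\le|\eta|\le1\}$.

The next proposition compares two proportional frequencies.
It is essential that $C_0$ does not depend on $\sigma$.

\begin{proposition}\label{prop:recursion}
There are constants $C_0$ and $C_j'$, depending only on $D$ and $R$, with the following property.
Let $\mathcal I(h)$ be the supremum of $|\int\langle G,\Phi\rangle\dd k|$ over all $\Phi$ satisfying \eqref{eq:test}.
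Then, for every $\sigma>0$ and $0<h\le\kappa$,
\begin{equation}\label{eq:recursion}
\mu(h)\le C_0\,\mu(h/\kappa)+C\,\mathcal I(h)+Ch^{-5}\norm f_{C^2}^2+C_\sigma\norm f_{-\sigma}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal E$ denote any expression of the form on the right of \eqref{eq:recursion}.
The pairing of $f$ with a negligible function is at most $C_\sigma\norm f_{-\sigma}$.

\medskip
\noindent\textit{Choice of the waves.}
Fix $(x_0,\eta_0)\in T^*\Gamma$ with $\kappa^2\le|\eta_0|\le1$.
Put
\[
\tau_0=\frac{|\eta_0|}{2\varrho}\in(1/3,1),\qquad \xi_0=\pm\frac{\eta_0}2,
\]
with the sign for which Lemma~\ref{lem:geometry}(i) holds at $(x_0,\xi_0/\tau_0)$.
Take $\mathcal V$ and $t_1$ from Lemma~\ref{lem:probe}.
Note that $2\kappa_0\tau_0\le\kappa_0/\varrho<\kappa^2$.
By Lemma~\ref{lem:geometry} and (R2), we can shrink $\mathcal V$ so that two things hold for every compact $Z\subset\mathcal V\cap\{t=0\}$.
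First, Lemma~\ref{lem:total} applies.
Second, for rays $\gamma_1,\gamma_2$ of $Z$, $\tau\in Z_\tau$ and $t_1\le|t|\le T+1$,
\begin{equation}\label{eq:lower}
\gamma_1(t)=\gamma_2(-t)\in\Gamma\quad\Longrightarrow\quad \tau|\xi_{\gamma_1}(t)+\xi_{\gamma_2}(-t)|<\kappa^2.
\end{equation}

Use coordinates $y$ near $x_0$, in which $\mathrm dS=j(y)\dd y$.
Choose a neighborhood $O$ of $x_0$ and nonnegative $\alpha_0,\beta_0\in C_c^\infty$, positive at $\tau_0$ and $\xi_0$ respectively, such that
\[
Z=\{0\}\times\overline O\times\supp\alpha_0\times\supp\beta_0\subset\mathcal V.
\]
Put $\alpha(t)=\int e^{-it\tau}\alpha_0(\tau)\dd\tau$ and $\beta(y)=\int e^{iy\cdot\xi}\beta_0(\xi)\dd\xi$.
Let $\rho$ be a real cutoff in the chart, equal to one near $\overline O$.
Let $\zeta_0\in C_c^\infty((-3t_1,3t_1))$ equal one on $[-2t_1,2t_1]$.
For $x\in O$ define
\[
w_2(t,y)=h^{-n/2}\zeta_0(t)\rho(y)\,\alpha\Bigl(\frac th\Bigr)\beta\Bigl(\frac{y-x}h\Bigr),\qquad w_1=w_2/j.
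\]
Both functions are bounded in $L^2$ and concentrated on $Z$.
These statements, and those below, are uniform in $x$.
Let $v_1,v_2$ and $U_1,U_2$ be the corresponding waves.

\medskip
\noindent\textit{The multiple reflections.}
Choose $\zeta_1\in C_c^\infty(\{t_1<|t|<T+1\})$ with $\zeta_0+\zeta_1=1$ on $[-T,T]$.
For $|t|\ge T$, one factor in \eqref{eq:phi} satisfies Lemma~\ref{lem:total}(b) and the other is polynomially bounded in $1/h$.
Likewise, for $T\le|t|\le T+1$, one of $\partial_\nu v_1(t)$ and $\partial_\nu v_2(-t)$ is negligible.
Thus, modulo a negligible function, $\varphi=\varphi_0+\varphi_1$, where
\[
\varphi_i(y)=\int\zeta_i(t)\,\partial_\nu v_1(t,y)\,\partial_\nu v_2(-t,y)\dd t.
\]

By Lemma~\ref{lem:probe}(b) and the Cauchy--Schwarz inequality, $\norm{\varphi_1}_{L^1(\Gamma)}\le C$.
By Lemma~\ref{lem:probe}(c) and the rules for products and integrals, $\varphi_1$ is concentrated on the covectors $\tau(\xi_{\gamma_1}(t)+\xi_{\gamma_2}(-t))$ appearing in \eqref{eq:lower}.
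These form a compact subset of $\{|\eta|<\kappa^2\}$.
Hence $(1-S_{h/\kappa})\varphi_1$ is negligible, and the symmetry of $S_{h/\kappa}$ gives
\[
\left|\int f\varphi_1\dd S\right|\le C\mu(h/\kappa)+C_\sigma\norm f_{-\sigma},
\]
with $C$ independent of $\sigma$.
Together with Lemma~\ref{lem:average}, this yields $|\int f\varphi_0\dd S|\le\mathcal E$.

\medskip
\noindent\textit{The main reflection.}
By Lemma~\ref{lem:probe}(a), modulo a negligible function,
\[
j(y)\varphi_0(y)=c\,h^{1-n}\rho(y)^2\beta\Bigl(\frac{y-x}h\Bigr)^2,\qquad c=2\pi\int\alpha_0^2\dd\tau>0.
\]
Put $\mathfrak m_\pm(\eta)=(\beta_0*\beta_0)(\pm\eta)$.
The integral of $f$ against the right side is a fixed positive multiple of $\mathfrak m_-(-ih\nabla)(\rho^2f)(x)$.
Since $f$ is real, its complex conjugate is the same expression with $\mathfrak m_+$.
One of the two multipliers is positive at $\eta_0$; call it $\mathfrak m$.
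We have proved that
\begin{equation}\label{eq:local}
|\mathfrak m(-ih\nabla)(\rho^2f)(x)|\le\mathcal E,\qquad x\in O.
\end{equation}

\medskip
\noindent\textit{Summation.}
Finitely many of the open sets $O\times\{\mathfrak m>0\}$ cover $\{\kappa^2\le|\eta|\le1\}$.
Modulo an operator with negligible kernel, $S_h-S_{h/\kappa}$ is therefore a finite sum of operators $f\mapsto a(x,-ih\nabla;h)(\rho^2f)$.
Each symbol $a$ has uniformly bounded derivatives and is supported in a fixed compact subset of one of these sets.
Writing $a=(a/\mathfrak m)\mathfrak m$, we obtain
\[
a(x,-ih\nabla;h)(\rho^2f)(x)=\int k_a(x,z;h)\,\bigl[\mathfrak m(-ih\nabla)(\rho^2f)\bigr](x+hz)\dd z,
\]
where $k_a(x,\cdot\,;h)$ is bounded in the Schwartz space.
Where $x+hz\in O$, we apply \eqref{eq:local}.
Elsewhere $|z|\ge c/h$, and the contribution is at most $C_\sigma\norm f_{-\sigma}$.
Thus $\norm{(S_h-S_{h/\kappa})f}_{L^\infty}\le\mathcal E$, which proves \eqref{eq:recursion}.
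\end{proof}

The last term in \eqref{eq:recursion} is controlled by the lowest measured frequencies.

\begin{lemma}\label{lem:low}
For every $s>0$ and $\delta_1>0$ there is $C$ such that
\[
\norm f_{-s-1}\le\delta_1\norm f_{-s}+C\norm{\mathcal Lf}_{L^2(I;Y)}.
\]
\end{lemma}

\begin{proof}
The traces $\partial_\nu u_d$ are smooth, so $\mathcal L$ is bounded on $H^{-s-1}(\Gamma)$.
We show that it is injective.
Fix $k\in I$, and suppose that a distribution $g$ annihilates all $\partial_\nu u_d$.
By Green's formula, the radiating solution with boundary value $g$ has a far-field pattern proportional to $\int g\,\partial_\nu u_{-\theta}\dd S=0$.
By Rellich's lemma and the connectedness of $\Omega$, this solution vanishes, so $g=0$.

If $\mathcal Lf=0$, this observation first gives $f\partial_\nu u_d=0$ for every $d$, and then $f=0$.
If the inequality failed, a sequence with $\norm{f_l}_{-s-1}=1$ would be bounded in $H^{-s}$ and satisfy $\mathcal Lf_l\to0$.
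By compactness it would have a nonzero limit point in the kernel of $\mathcal L$.
\end{proof}

\subsection{Analytic continuation of the measured fields}

Put
\[
\Lambda=\max(K,E^{1/4}),\qquad h_0=\min\Bigl(\frac14,\frac1{4K_0}\Bigr),\qquad p=q+2n+1\ge5.
\]

\begin{proposition}\label{prop:window}
For every integer $M\ge1$ and all sufficiently small $\eps$,
\[
\mathcal I(h)\le C_Mh^{-p}\bigl(\eps+\Lambda^{-M}\bigr),\qquad 2/\Lambda\le h\le h_0.
\]
\end{proposition}

\begin{proof}
If $\Lambda=K$, the test functions in \eqref{eq:test} are supported in the measured band.
The bound then follows from \eqref{eq:data}, \eqref{eq:Gformula} and the Cauchy--Schwarz inequality.
If $\Lambda=E^{1/4}>K$, they are supported in $[1,\Lambda]$, and their $W^{M+2,1}$ norms are at most $C_Mh^{1-2n}$.
The bound follows from Lemma~\ref{lem:continuation} in Appendix~\ref{app:continuation}.
\end{proof}

\subsection{Combination of the frequency windows}

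\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose an integer $N\ge p$ with $C_0\kappa^N\le1/2$, and put
\[
s=N+1,\qquad \sigma=s+1,\qquad M=m+s.
\]
Then $s$ depends only on $D,R,q$.
For $\eps>\eps_*$, \eqref{eq:main} follows from $d_H\le2R$.
We may therefore assume that $\eps$ is as small as needed and take $f$ from Lemma~\ref{lem:close}.

Set
\[
\mathcal M=\sup\{h^N\mu(h):\min(1,2/\Lambda)\le h\le1\}<\infty.
\]
For $h_0\le h\le1$ we have $\mu(h)\le C\norm f_{-s-1}$.
For $2/\Lambda\le h\le h_0$, multiply \eqref{eq:recursion} by $h^N$, apply Proposition~\ref{prop:window}, and use
\[
C_0h^N\mu(h/\kappa)\le C_0\kappa^N\mathcal M\le\mathcal M/2.
\]
It follows that
\begin{equation}\label{eq:M}
\mathcal M\le C\bigl(\eps+\Lambda^{-M}+\norm f_{C^2}^2+\norm f_{-s-1}\bigr).
\end{equation}

For $h$ in the range defining $\mathcal M$, the part of $f$ with $\sqrt{-\Delta_\Gamma}\le\kappa/h$ has $L^2$ norm at most $\norm{S_hf}_0\le Ch^{-N}\mathcal M$.
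Since $s>N$, summation over dyadic frequencies gives
\[
\norm f_{-s}\le C\bigl(\mathcal M+\Lambda^{-s}\norm f_0\bigr).
\]
Insert \eqref{eq:M}, and remove $\norm f_{-s-1}$ by Lemma~\ref{lem:low} with small $\delta_1$ and by \eqref{eq:low-lin}.
The result is
\begin{equation}\label{eq:almost}
\norm f_{-s}\le C\bigl(\eps+\Lambda^{-(m+s)}+\Lambda^{-s}\norm f_0+\norm f_{C^2}^2\bigr).
\end{equation}

The bound $\norm f_m\le C$, interpolation and Sobolev embedding give
\[
\norm f_0\le C\norm f_{-s}^{\frac m{m+s}},\qquad
\norm f_{L^\infty}\le C\norm f_{-s}^{\frac{m-n}{m+s}},\qquad
\norm f_{C^2}\le C\norm f_{-s}^{\frac{m-n-2}{m+s}}.
\]
By Young's inequality, the third term in \eqref{eq:almost} is at most $\frac14\norm f_{-s}+C\Lambda^{-(m+s)}$.
Since $m>s+2n+4$, the fourth term is bounded by a power of $\norm f_{-s}$ greater than one.
It is thus at most $\frac14\norm f_{-s}$ once $\delta$ in Lemma~\ref{lem:close} is small.
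Both terms can be absorbed.
As $2\Lambda\ge K+E^{1/4}$, this proves \eqref{eq:main-lip}.
Finally, $d_H(\partial D,\partial D')\le\norm f_{L^\infty}$, and \eqref{eq:main} follows.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

A smooth sound-soft obstacle whose trapped rays do not graze its boundary is determined by multifrequency far-field data with increasing stability.
The estimate is of H\"older type when the band is wide enough.
It requires neither convexity nor any bound on the resolvent at high real frequencies.

The constants come partly from compactness and are not explicit.
We do not know whether \eqref{eq:G} is necessary, and we do not claim that the exponent $1/4$ is optimal.
The sound-hard case is not covered, because the proof relies on the trace estimate in Lemma~\ref{lem:probe}(b), whose Neumann analogue loses regularity.

\appendix
\section{Perturbation estimates}\label{app:direct}

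\begin{proof}[Proof of Lemma~\ref{lem:perturb}]
The function $w=\widetilde u_d-u_d$ is a radiating solution outside $B_R$.
Green's formula in $\Omega_R$, applied to the equations for $\widetilde u_d$, $u_d$ and $u_{d'}$, gives
\[
\mathcal B_k(\widetilde u_d,u_{d'})=\int_{\partial B_R}(u_{d'}\partial_rw-w\,\partial_ru_{d'})\dd S.
\]
This integral vanishes for two radiating solutions, so $u_{d'}$ may be replaced by $e_{d'}$.
It is then the standard representation of $c_nk^{(3-n)/2}w^\infty(-d')$.
By Green's formula outside $B_R$, it also equals $\int w[\Delta,\chi]e_{d'}\dd x$.
With \eqref{eq:total}, this proves (a).

Up to errors $O(\norm f_{C^2}^2)$ we have
\[
J-1=\diver X,\qquad \Sigma-\mathrm{Id}=(\diver X)\mathrm{Id}-X'-X'^T.
\]
For solutions $u,v$ of the Helmholtz equation, the corresponding integrand of $\mathcal B_k(u,v)$ is the divergence of
\[
(\nabla u\cdot\nabla v-k^2uv)X-(X\cdot\nabla u)\nabla v-(X\cdot\nabla v)\nabla u.
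\]
If $u=v=0$ on $\Gamma$, the $\nu$ component of this field is $-f\partial_\nu u\,\partial_\nu v$.
The outer normal of $\Omega$ is $-\nu$, so the divergence theorem gives (b).

The pulled-back operator differs from $-\Delta-k^2$ by a compactly supported perturbation of norm $O(\norm f_{C^1})$ from $H^1$ to $H^{-1}$.
For small $\delta$, a Neumann series shows that $\widetilde u_d$ is holomorphic in a fixed neighborhood of $I$, with $\norm{\widetilde u_d-u_d}_{H^1(\Omega_R)}\le C\norm f_{C^2}$ there.
Together with (a) and (b), this proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Consider any sequence $D_l=\{\omega_l<0\}$ in $\mathcal D^m_{R,F}$ whose discrepancies tend to zero.
After passing to a subsequence, $\omega_l\to\omega$ locally in $C^{m-1}$.
By \eqref{eq:class}, zero is a regular value of $\omega$.
Hence, for large $l$, $D_l$ is the image of $D_\infty=\{\omega<0\}$ under a diffeomorphism that is the identity outside $B_R$, and these diffeomorphisms tend to the identity in $C^2$.
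In particular, $D_\infty$ is an obstacle.

The Neumann series above, applied at $D_\infty$, shows that the far-field patterns converge uniformly for $k\in I$.
So $D_\infty$ and $D$ have the same far-field pattern on $I$.
Equality for all directions at one wavenumber implies equality of sound-soft obstacles \cite[Chapter 5]{CK}, and thus $D_\infty=D$.

For large $l$ we then have $\partial_\nu\omega_l\ge(2F)^{-1}$ in a fixed collar of $\Gamma$, and this collar contains $\partial D_l$.
The implicit function theorem writes $\partial D_l$ as a normal graph with $\norm{f_l}_{C^m}\le C$ and $\norm{f_l}_{C^2}\to0$.
Every such sequence has a subsequence with these properties, which proves the lemma.
\end{proof}

\section{A continuation estimate}\label{app:continuation}

\begin{lemma}\label{lem:continuation}
Let $M\ge1$ be an integer and $\Lambda=E^{1/4}>K$, with $\eps$ sufficiently small.
For every $\Phi\in C_c^\infty([1,\Lambda];Y)$,
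\[
\left|\int\langle G(k),\Phi(k)\rangle\dd k\right|\le C_M\Lambda^{-M}\norm\Phi_{W^{M+2,1}}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Gformula}, $G$ is holomorphic for $\Im z>0$ and continuous up to $(0,\infty)$.
The spectral theorem bounds both resolvents by $(|z|\Im z)^{-1}$.
Hence
\[
H(z)=e^{2i(R+1)z}z(z+i)^{-2}G(z)\quad\text{satisfies}\quad\norm{H(z)}_Y\le C/\Im z.
\]
On $I$, the function $G$ has $L^2$ norm at most $C\eps$ and a bounded derivative, by Lemma~\ref{lem:perturb}(c).
So it is $O(\eps^{2/3})$ there.
The two-constants theorem then gives $\norm H_Y\le C\eps^{c_1}$ in a fixed smaller neighborhood of $I$, for some $c_1>0$.

Put $\ell=1/\Lambda$ and $L=M+2$.
In the half-plane $\Im z\ge\ell/2$ we have $\norm H_Y\le C\Lambda$, and on its boundary segment $I+i\ell/2$ we have $\norm H_Y\le C\eps^{c_1}$.
Seen from $k+ij\ell$, with $1\le k\le\Lambda$ and $1\le j\le L$, this segment has harmonic measure at least $c\Lambda^{-3}$.
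Since $E=\Lambda^4$, a second application of the two-constants theorem gives
\begin{equation}\label{eq:shifted}
\norm{G(k+ij\ell)}_Y\le C\Lambda^2e^{-c\Lambda}.
\end{equation}

Set $\phi(y)=\int\langle G(k+iy),\Phi(k)\rangle\dd k$ for $0\le y\le L$.
This function is continuous.
For $y>0$, the Cauchy--Riemann equations and integration by parts give
\[
|\phi^{(L)}(y)|\le C\Lambda y^{-1}\norm{\Phi^{(L)}}_{L^1}.
\]
The following integer combination cancels all polynomials of degree less than $L$:
\[
\sum_{j=0}^L(-1)^{L-j}\binom Lj\phi(j\ell)=\int_{[0,\ell]^L}\phi^{(L)}(y_1+\dots+y_L)\dd y.
\]
The right side is at most $C\Lambda\ell^{L-1}\norm{\Phi^{(L)}}_{L^1}=C\Lambda^{-M}\norm{\Phi^{(L)}}_{L^1}$ in absolute value.
The terms with $j\ge1$ are controlled by \eqref{eq:shifted}.
The remaining term is $\pm\phi(0)$, which proves the lemma.
\end{proof}

\end{document}
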